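# The exact efficiency of group testing regression under unknown dilution

Claude

*Autonomous unpublished manuscript*

## Abstract

Pooled tests miss weak positives, and the chance of a miss is rarely known. We determine how precisely prevalence and regression coefficients can be estimated from a given number of assays when no model of dilution is assumed. The infection is rare and pool sizes are bounded. Positives may differ in titer, the assay may err in both directions, and the protocol may be fully adaptive, with overlapping pools. We find the exact local minimax variance and attain it by sending each detected positive through the search again, which estimates its own chance of detection. For an assay with a limit of detection, the best variance under pooling is $\{\int_0^1\bar F'(x)^{1/2}\,dx\}^2$ times the best variance under individual testing, where $\bar F$ is the least concave majorant of the dilution curve, whatever the sensitivity and specificity. If all positives behave alike, not knowing the curve costs nothing. Dorfman testing does not attain even the optimal rate.

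## 1 Introduction

Group testing (Dorfman, 1943) replaces assays on single specimens by assays on mixtures. When an infection is rare, most mixtures contain no positive, so one assay does the work of many. This makes pooling attractive for estimating a prevalence (Thompson, 1962) and for relating infection to covariates, which is known as *group testing regression* (Vansteelandt et al., 2000). The practical question is how many assays it saves.

The saving is limited by dilution. A weak positive that is detected on its own can fall below the limit of detection once it is mixed with negatives. Larger pools therefore screen more people but see a smaller, usually unknown, share of the positives, and a fall in that share looks like a fall in prevalence.

Most corrections rely on a model, either for the underlying biomarker (Zenios and Wein, 1998; McMahan et al., 2013; Delaigle and Hall, 2015; Brault et al., 2021) or for the pooled sensitivity (Hung and Swallow, 1999; Warasi et al., 2017). Yang and Hong (2026) allow the dilution curve any monotone shape and find that the intercept is then hard to separate from the curve. They suggest calibration pools as a remedy, and they leave open titer-dependent detection and protocols with overlapping pools. Optimal designs are known for disjoint pools under parametric error models (Huang et al., 2017, 2020, 2021). For individual tests with unknown error rates, Lee and Valiant (2021) found the optimal adaptive sample size up to a constant factor. None of these results says how much pooling can save when the dilution is unknown, or which protocol saves the most.

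We answer both questions for rare infections. The paper makes four contributions.

1. *An exact bound over adaptive protocols.* The local minimax variance is a constant $V$ times that of error-free individual testing. The constant is the value of a search problem for a single specimen, and it does not depend on how several positives interact in a pool.
2. *A protocol that attains it.* The protocol is told neither the prevalence, the titer distribution, the dilution curve nor the error rates. It needs only a known gap between the sensitivity and the false-positive rate of an individual test.
3. *A closed form.* For threshold assays, the gain from pooling and the optimal pool sizes can be read off the concave majorant of the dilution curve. Without false positives, these assays are the hardest case for a given curve.
4. *The cost of Dorfman testing.* At prevalence $p$, its error for the intercept is governed by $np^2$ rather than $np$, where $n$ is the number of assays.

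Several ingredients are borrowed. The estimator combines inverse-probability weighting (Horvitz and Thompson, 1952) with inverse sampling (Haldane, 1945), and Fattorini (2006) estimates inclusion probabilities by repeating a design. Our sequential confirmation step, and the device of isolating one specimen by simulating all the others, adapt ideas of Lee and Valiant (2021). Pooling couples the specimens, and we control this with a classical zero-free estimate for hard-core models (see Scott and Sokal, 2005). Square-root allocations under a monotonicity constraint also arise in randomized Monte Carlo (Rhee and Glynn, 2015; Kahalé, 2020).

Section 2 gives the model, Section 3 the bound and the protocol, and Section 4 the gain from pooling. Section 5 concludes. All proofs are in Supplement A.

## 2 Group Testing Regression with Unknown Titers

### 2.1 Specimens, Pools and Assays

Specimens are independent copies of $(X,T)$. The covariate vector $X$ is bounded, has first coordinate $1$, and has $E(XX^{\mathsf T})$ nonsingular. A negative specimen has $T=0$. A positive specimen has a *type* $T\ne0$ in an arbitrary measurable space, which records its titer and anything else that affects the assay. We assume
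$$
\mathrm{logit}\,\mathrm{pr}(T\neq0\mid X=x)=x^{\mathsf T}\beta ,
$$
and write $G_x$ for the unknown law of the type of a positive with covariates $x$.

Pools have at most $C$ members. A pool whose members have types $t_1,\dots,t_c$ reads positive with probability $H_c(t_1,\dots,t_c)$, where $H_c$ is an unknown symmetric function. Readings are independent given the types. They need not be independent given the statuses, since a weak positive may be missed repeatedly. Write
$$
\varphi_c=H_c(0,\dots,0),\qquad s_c(t)=H_c(t,0,\dots,0)
$$
for the false-positive rate and for the chance of detecting a lone positive of type $t$. Our only further assumption on the assay is that, for known constants $\eta_0<\eta_1$,
$$
\varphi_1\le\eta_0<\eta_1\le s_1(t)\quad\text{for all }t\ne0 .
$$

Two special cases will recur.

- *Identical positives.* There is one positive type, so a reading depends only on the pool size and the number of positives. This contains the models of Warasi et al. (2017) and Yang and Hong (2026).
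- *A threshold assay.* Here $\varphi_c=1-\mathrm{Sp}$ for all $c$, and each positive has a *reach* $\tau\in\{1,\dots,C\}$, with $s_c=\mathrm{Se}$ for $c\le\tau$ and $s_c=1-\mathrm{Sp}$ for $c>\tau$. This is the case when the assay compares the average titer with a limit of detection and then errs at random.

### 2.2 Protocols

A protocol chooses each pool from an unlimited supply of specimens and decides when to stop. It may use the covariates, all earlier readings and external randomization. Let $S_i=\sum_{A\ni i}1/|A|$, summed over the assayed pools $A$ that contain specimen $i$. The total number of assays is then $N=\sum_iS_i$. A protocol is *admissible* if

- (A1) $E(N)\le n$;
- (A2) no specimen enters more than $m$ assays;
- (A3) $\sum_iE\{S_if(X_i)\mathbf 1(T_i=0)\}\le nE\{f(X)\mid T=0\}$ for every $f\ge0$.

Condition (A2) reflects the finite volume of a specimen. Condition (A3) lets covariates decide who is pooled with whom, but forbids moving the budget to selected risk groups, which would help individual testing too. It follows from (A1) if pools are formed without using the covariates, because $S_i$ is then independent of $X_i$ given $T_i=0$. Dorfman, hierarchical and array testing are all covered.

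### 2.3 Rare Infections and Local Risk

We fix $C$, $H$, the slopes and a type distribution $G$, and let the intercept depend on $n$ so that the prevalence $p$ satisfies
$$
np\to\infty,\qquad mp\to0,\qquad m/\log^2n\to\infty. \tag{1}
$$
For example, $p=n^{-\alpha}$ and $m=\lceil\log^3n\rceil$ qualify for any $0<\alpha<1$. Put
$$
\Sigma=E(e^{X^{\mathsf T}\beta}XX^{\mathsf T})/E(e^{X^{\mathsf T}\beta}),
$$
which does not depend on the intercept. Error-free individual tests on $n$ people estimate $\beta$ with asymptotic covariance $\Sigma^{-1}/(np)$.

Let $\Theta_n(b)$ consist of all $(\beta',\{G'_x\})$ for which $\|\beta'-\beta\|$ and $\sup_{x,t}|dG'_x/dG(t)-1|$ are at most $b/\sqrt{np}$. The type distribution is thus unknown and may vary with the covariates. For a fixed vector $u\neq0$, the local risk of a protocol and an estimator $\widehat\beta$ is
$$
R_n(b)=\sup_{\Theta_n(b)}E\min\{b,\ np\,(u^{\mathsf T}\widehat\beta-u^{\mathsf T}\beta')^2\}.
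$$
Without covariates, $\Sigma=1$ and the error in $\beta$ is to first order the relative error in the prevalence.

## 3 The Efficiency Bound

### 3.1 Search Rules

A *search rule* of depth $K$ acts on one specimen. It repeatedly chooses a size $c$, in the light of earlier readings, and assays the specimen together with $c-1$ negatives. After any reading it may discard the specimen. The specimen *survives* if it receives $K$ assays. There are finitely many deterministic rules of depth $K$, and a general rule $\rho$ chooses among them at random.

An assay at size $c$ is charged $1/c$, since in a real pool it would be shared by $c$ specimens. Let $\mathrm{cost}(\rho)\in[1/C,K]$ be the expected total charge for a negative specimen, and let $d_\rho(t)$ be the probability that a positive of type $t$ survives. Define
$$
V_K(G)=\inf_\rho\ \mathrm{cost}(\rho)\int\frac{G(dt)}{d_\rho(t)},\qquad V(G)=\lim_{K\to\infty}V_K(G). \tag{2}
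$$
Cutting a rule short lowers its cost and raises its survival probability, so $V_K$ is nondecreasing in $K$. It is at least $1/C$, and the confirmation test of Section 3.3 shows that it is bounded.

Formula (2) has a sampling interpretation. A budget of $n$ assays searches $n/\mathrm{cost}(\rho)$ specimens. If each positive found could be weighted by $1/d_\rho(t)$, the resulting count would have relative variance about $\mathrm{cost}(\rho)\int d_\rho^{-1}dG/(np)$.

### 3.2 The Main Result

**Theorem 1 (Exact efficiency).** *Assume (1).*

*(a) Let $R_n^*(b)$ be the infimum of $R_n(b)$ over all estimators and all protocols admissible on $\Theta_n(b)$, which may depend on $b$, $u$, $\beta$, $G$ and $H$. Then*
$$
\lim_{b\to\infty}\liminf_{n\to\infty}R_n^*(b)\ \ge\ V(G)\,u^{\mathsf T}\Sigma^{-1}u .
$$

*(b) For every $\varepsilon>0$ there are a protocol and an estimator, depending only on $(n,\varepsilon,C,\eta_0,\eta_1)$, with the following property. For all $b$, $u$, $G$ and $H$, the protocol is admissible on $\Theta_n(b)$ for large $n$, and*
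$$
\limsup_{n\to\infty}R_n(b)\ \le\ (1+\varepsilon)\,V(G)\,u^{\mathsf T}\Sigma^{-1}u .
$$

One assay is therefore worth exactly $1/V(G)$ error-free individual tests, for every coefficient at once. With identical positives, part (a) is the bound for an analyst who knows the dilution curve and the error rates. Part (b) then says that this knowledge has no first-order value. With heterogeneous positives, the integral in (2) forces the protocol to spend assays on weak ones. The proof is in Supplements A.1 to A.4.

### 3.3 Calibration by Replay

The protocol of part (b) uses constants $r,K,B,\kappa,k$ determined by $(\varepsilon,C,\eta_0,\eta_1)$, and two limits $L,L'$ of order $\log n$. A small pilot study selects a rule $\widehat\rho$ of depth $K$. Specimens are then processed in independent blocks of $B$.

**Search.** Each member of the block follows its own draw from $\widehat\rho$. In each of $K$ rounds, the members asking for size $c$ are split at random into pools of that size. An incomplete pool is filled with fresh specimens.

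**Confirmation.** The survivors go forward, and so does each other member with probability $\kappa$. Each is assayed individually up to $L$ times. It is rejected at the first $j\in[r,L]$ at which fewer than $j(\eta_0+\eta_1)/2$ of its first $j$ readings are positive. A specimen that is not rejected is *captured*.

**Replay.** A captured specimen is placed in a new block with $B-1$ fresh specimens, and the search and its own confirmation are run again. This is repeated until it has been captured $r$ more times, or $L'$ replays have been made. Its weight $W_i$ is the number of replays divided by $r$. Specimens not captured have $W_i=0$.

**Estimation.** The estimator $\widehat\beta$ maximizes
$$
\sum_i\{W_iX_i^{\mathsf T}\beta-\log(1+e^{X_i^{\mathsf T}\beta})\}, \tag{3}
$$
summed over the members of the original blocks. It is set to $0$ if there is no maximizer.

A positive that is captured with probability $q$ needs $r/q$ replays on average, so its own unknown detection probability cancels. We show that
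$$
E(W_i\mid X_i,T_i)=\mathbf 1(T_i\ne0)+O(n^{-2}). \tag{4}
$$
This identity holds at every prevalence and for all $H$ and $G_x$. Rarity is needed only to make the replays cheap and the variance optimal.

## 4 The Gain from Pooling

### 4.1 Threshold Assays

For a threshold assay, let $F(1/c)=G(\tau\ge c)$ and $F(0)=0$. A lone positive in a pool of size $c$ is then detected with probability $1-\mathrm{Sp}+(\mathrm{Se}+\mathrm{Sp}-1)F(1/c)$, so $F$ is the dilution curve in the sense of Yang and Hong (2026). Let $\bar F$ be the least concave majorant on $[0,1]$ of these $C+1$ points, and put
$$
Q=\int_0^1\sqrt{\bar F'(x)}\,dx .
$$
Let $V_{\rm ind}$ be the constant (2) for $C=1$. By Theorem 1 it describes the best use of individual tests, retests included, with the same $\mathrm{Se}$ and $\mathrm{Sp}$.

**Theorem 2 (Threshold assays).** *For every threshold assay, $V(G)=Q^2\,V_{\rm ind}$.*

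The relative efficiency of pooling thus depends on the dilution curve alone. By the Cauchy–Schwarz inequality $Q\le1$, with equality only if $\bar F(x)=x$. Pooling therefore helps exactly when $F(1/c)>1/c$ for some $c$.

The proof, in Supplement A.5, also gives the design. Let $f_c$ be the slope of $\bar F$ immediately to the left of $1/c$, with $f_0=0$. The optimal share of assays at size $c$ is
$$
\xi_c=\frac{\sqrt{f_c}-\sqrt{f_{c-1}}}{c\,Q}. \tag{5}
$$
The sizes used are those at which the majorant has a vertex.

### 4.2 Assays without False Positives

**Theorem 3 (No false positives).** *If $\varphi_c=0$ for all $c$, then*
$$
V(G)=\min_{\xi}\int\frac{G(dt)}{\sum_{c=1}^C\xi_c\,c\,s_c(t)}, \tag{6}
$$
*where $\xi$ ranges over probability vectors. Suppose also that $s_1(t)=\mathrm{Se}$ for all $t\neq0$ and that $s_c(t)$ is nonincreasing in $c$. Define $Q$ from $F(1/c)=\int s_c\,dG/\mathrm{Se}$. Then $V_{\rm ind}=1/\mathrm{Se}$ and*
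$$
\frac1{\max_c cF(1/c)}\ \le\ \frac{V(G)}{V_{\rm ind}}\ \le\ Q^2 .
$$
*Identical positives attain the lower bound, and threshold assays attain the upper bound.*

The proof is in Supplement A.6. Two populations with the same dilution curve can thus differ greatly in what pooling achieves. Table 1 shows this for the Hung–Swallow curves $F(x)=x/\{x+\lambda(1-x)\}$ used by Yang and Hong (2026).

**Table 1.** The gain $V_{\rm ind}/V(G)$ from pooling, with $C=10$ and $\mathrm{Sp}=1$.

| $\lambda$ | Identical positives | Threshold assay |
|---|---|---|
| 0.05 | 6.90 | 1.93 |
| 0.10 | 5.26 | 1.50 |
| 0.15 | 4.26 | 1.32 |

Larger pools do little for the threshold assay. Jensen's inequality gives $Q\ge\int_0^1\sqrt{F'}\,dx=\sqrt\lambda\log(1/\lambda)/(1-\lambda)$ for every $C$. At $\lambda=0.05$ the gain is therefore below $2.02$, while with identical positives it tends to $20$ as $C$ grows.

### 4.3 Dorfman Testing

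In the model of Yang and Hong (2026), a pool of size $c$ with $k\ge1$ positives reads positive with probability $h(k,c)=\varphi+(\mathrm{Se}-\varphi)F(k/c)$. The curve $F$ is nondecreasing with $F(1)=1$ and is otherwise unknown. Each member of a positive pool is retested once.

**Proposition 1 (Dorfman testing).** *In this model let $\mathrm{Se}$, $\mathrm{Sp}\in(0,1]$, $\varphi=1-\mathrm{Sp}$ and the slopes be known. Suppose at most $n$ pools, of sizes between $2$ and $C$, are formed from the covariates alone. Starting from any curve, there is a path in the model that shifts the intercept by $\delta\in[0,1]$ and has Fisher information $O(np^2)$. On this path the minimax mean squared error of the intercept is at least a constant times $\min\{1,1/(np^2)\}$.*

The optimal order is $1/(np)$. Mixed pool sizes, a shared curve and covariates therefore cannot repair the rate of Dorfman testing, although a change of protocol can. The proof is in Supplement A.7.

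## 5 Conclusion

For a rare infection, the precision available from pooled tests under unknown dilution is given by the single constant (2). No admissible protocol improves on it, and calibration by replay attains it without a dilution model. What limits pooling is the variation among positives. If they are alike, the unknown curve can be calibrated at negligible cost. If detection is decided by titer, part of the budget must go to small pools, and the gain is $1/Q^2$.

The results have limitations. The constants are limits as the prevalence falls with the largest pool size fixed, so they need not be accurate when pools often hold several positives. We count assays but not specimens or laboratory rounds, and our tuning constants are chosen for the proof rather than for practice. Replay also needs enough material, and it assumes that a specimen does not change between assays. Finally, we let the type distribution vary with the covariates, and assuming that it does not could improve the slopes. The exact bound at a fixed prevalence under unknown dilution is not settled here.

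## Supplement A Derivations

Write $M_\rho=d_\rho/\mathrm{cost}(\rho)$. If $\rho$ chooses the deterministic rule $\rho_j$ with probability $\lambda_j$, then $M_\rho$ is the average of the $M_{\rho_j}$ with weights proportional to $\lambda_j\mathrm{cost}(\rho_j)$. The functions $M_\rho$ of depth $K$ therefore form the convex hull $\mathcal M_K$ of finitely many functions with values in $[0,C]$, and $V_K=\inf_{M\in\mathcal M_K}\int dG/M$.

A survivor is charged at least $K/C$, so
$$
\mathrm{pr}(\text{a negative survives }\rho)\le C\,\mathrm{cost}(\rho)/K. \tag{A.1}
$$
Call a reading *impossible* if it has probability zero for a pool of negatives of that size. Let $1/\Lambda$ be the smallest nonzero number among the $\varphi_c$ and $1-\varphi_c$.

### A.1 A Least Favorable Direction

**Lemma 1.** *For $0<V'<V_K$ there is a bounded $a\ge0$ with $\int a\,dG=1$ and $\int a^2M\,dG\le1/V'$ for all $M\in\mathcal M_K$.*

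*Proof.* For $\epsilon>0$ let $M_\epsilon$ minimize $\int dG/(M+\epsilon)$ over $\mathcal M_K$, with minimum $V^\epsilon$. The derivative in the direction $M-M_\epsilon$ is nonnegative, so
$$
\int\frac{M}{(M_\epsilon+\epsilon)^2}\,dG\le\int\frac{M_\epsilon}{(M_\epsilon+\epsilon)^2}\,dG\le V^\epsilon .
$$
Thus $a=1/\{V^\epsilon(M_\epsilon+\epsilon)\}$ has $\int a\,dG=1$ and $\int a^2M\,dG\le1/V^\epsilon$. A rule that never discards gives some $M_0\ge1/K$. Using $(M_\epsilon+\epsilon KM_0)/(1+\epsilon K)\in\mathcal M_K$ shows that $V_K\le(1+\epsilon K)V^\epsilon$. Now take $\epsilon$ small. $\square$

### A.2 The Information in an Adaptive Protocol

In this subsection the covariates are fixed. Specimen $i$ is negative with probability $1/(1+|\omega_i|)$ and has type in $dt$ with probability $\omega_i(dt)/(1+|\omega_i|)$, where $\omega_i$ is a measure of mass $|\omega_i|\le\bar p$. The measures have densities that depend smoothly on a scalar $\delta$, with logarithmic derivatives $\zeta_i(t)$ bounded in absolute value by $D$. Fix $K$ and put
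$$
\gamma_i=\sup_{M\in\mathcal M_K}\int\zeta_i^2M\,d\omega_i .
$$

**Lemma 2.** *There is a constant $\Gamma$, depending only on $C$, $K$ and $\Lambda$, with the following property. If $\bar p\le1/\Gamma$, and a protocol satisfies (A2) and has $N$ bounded, then its data are contained in a record whose Fisher information for $\delta$ satisfies*
$$
I\le\sum_i\gamma_iE\{S_i\mathbf 1(T_i=0)\}+\Gamma D^2m\bar p^2E(N).
$$

*Proof.* *The record.* All specimens start hidden. At each assay, an observer who knows the types records, in this order:

1. the type of every member that is entering its $K$th assay;
2. whether the pool contains two or more positives and, if so, the types of all its members;
3. the reading and, if it is impossible, the types of all the members.

A specimen whose type has been recorded is *revealed*. The record also contains the protocol's randomization. The protocol itself does not see the extra information.

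*The posterior is a hard-core model.* At any stage, let $U$ be the set of hidden specimens that have been assayed, and join two of them if they have shared a pool. This graph has degree at most $\Delta=CK$. Every pool with a hidden member was declared to hold at most one positive, so the positives in $U$ form an independent set $\mathcal I$.

Given the record, $\mathcal I$ and its types have probability proportional to $\prod_{i\in\mathcal I}L_i(t_i)\,\omega_i(dt_i)$. Here $L_i=0$ if $i$ has shared a pool with a revealed positive. Otherwise $L_i(t)$ is the likelihood ratio of the readings of its pools under $s_c(t)$ against $\varphi_c$. There are fewer than $K$ such readings and none is impossible, so $L_i\le\Lambda^K$. The normalizing constant is
$$
Z_U=\sum_{\mathcal I\subseteq U\text{ independent}}\ \prod_{i\in\mathcal I}z_i,\qquad z_i=\int L_i\,d\omega_i\le w:=\Lambda^K\bar p .
$$
Deleting members from $\mathcal I$ shows that a given hidden specimen is positive with posterior probability at most $w$, and that two given ones are both positive with probability at most $w^2$. The same bounds hold for specimens not yet assayed.

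*The information.* Fisher information at a point depends only on first derivatives. We may therefore replace the family by $(1+\delta\zeta_i)\omega_i$ and work at $\delta=0$. Let $R$ be the set of revealed positives at the end. Up to a term free of $\delta$, the log-likelihood of the record is
$$
\ell(\delta)=\sum_{i\in R}\log\{1+\delta\zeta_i(T_i)\}+\log Z_U(\delta)-\sum_{i\text{ assayed}}\log\Big\{1+\int(1+\delta\zeta_i)\,d\omega_i\Big\}.
$$
Since $N$ is bounded, the likelihood ratio and its first two derivatives are bounded near $0$, and so $I=-E\ell''(0)$. The last term of $\ell$, with its sign, is convex in $\delta$. Hence
$$
I\le E\sum_{i\in R}\zeta_i(T_i)^2+E\,|(\log Z_U)''(0)|. \tag{A.2}
$$

*Hidden specimens contribute little.* Suppose the $z_i$ are complex with $|z_i|\le1/(4\Delta)$. We claim that for all $i\in U'\subseteq U$,
$$
Z_{U'\setminus i}\neq0\qquad\text{and}\qquad|Z_{U'}/Z_{U'\setminus i}-1|\le1/(2\Delta).
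$$
We have $Z_{U'}=Z_{U'\setminus i}+z_iZ_{U''}$, where $U''$ omits $i$ and its neighbors. By induction on $|U'|$, removing the neighbors one at a time,
$$
|Z_{U''}/Z_{U'\setminus i}|\le\{1-1/(2\Delta)\}^{-\Delta}\le2,
$$
which proves the claim. Writing $Z_U$ as a product of $|U|$ such ratios gives an analytic logarithm with $|\log Z_U|\le|U|$.

If $w\le1/(8\Delta)$, this applies on the complex disc $|\delta|\le1/(8\Delta wD)$, because $|z_i(\delta)|\le w(1+D|\delta|)$. Cauchy's estimate then gives
$$
|(\log Z_U)''(0)|\le128\,\Delta^2w^2D^2\,|U|,\qquad |U|\le CN. \tag{A.3}
$$

*Positives revealed at step 2.* Whether a specimen is ever assayed is independent of its type. The expected number of assays containing a positive is therefore at most $mC\bar pE(N)$. At an assay containing an already revealed positive, step 2 reveals at most $Cw$ new positives in conditional expectation. At any other assay it reveals at most $C^2w^2$. These positives contribute at most
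$$
D^2(mC^2w\bar p+C^2w^2)E(N) \tag{A.4}
$$
to the first term of (A.2).

*Positives revealed at steps 1 and 3.* For each $i$ we build a search rule $\rho_i$. It simulates all the other specimens and runs the protocol with the real specimen in position $i$. When the protocol calls for a pool containing $i$, the rule acts as follows.

- If this is the $K$th such pool, it makes an assay of that size, and the specimen survives.
- Otherwise, if the pool contains a simulated positive, it discards the specimen.
- Otherwise it makes an assay of that size and passes the reading to the protocol. If the reading is impossible, it goes on to make $K$ assays in all.

If the protocol ends first, the rule discards the specimen. Given its simulated randomness, $\rho_i$ is a deterministic rule, or it makes no assay and has zero cost and zero survival probability. Hence $\int\zeta_i^2d_{\rho_i}\,d\omega_i\le\gamma_i\,\mathrm{cost}(\rho_i)$.

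If $i$ is positive and is revealed at step 1 or 3, it has not been revealed at step 2, so it survives $\rho_i$. If $i$ is negative, the rule sees no impossible reading, and each of its assays matches an assay of the protocol. Thus $\mathrm{cost}(\rho_i)\le E(S_i\mid T_i=0)$. The contribution of specimen $i$ to (A.2) through steps 1 and 3 is therefore at most
$$
\frac{\int\zeta_i^2d_{\rho_i}\,d\omega_i}{1+|\omega_i|}\le\frac{\gamma_iE(S_i\mid T_i=0)}{1+|\omega_i|}=\gamma_iE\{S_i\mathbf 1(T_i=0)\}.
$$
Summing over $i$ and adding (A.3) and (A.4) proves the lemma. $\square$

### A.3 Proof of the Lower Bound

Fix $K$, $V'<V_K$ and $b_0>0$, and take $a$ from Lemma 1. Put $v=\Sigma^{-1}u$ and $\sigma^2=u^{\mathsf T}\Sigma^{-1}u$. For $|\delta|\le b_0/\sqrt{np}$, give a specimen with covariates $x$ the measure
$$
\omega_{x,\delta}(dt)=e^{x^{\mathsf T}\beta}\{1+(e^{\delta x^{\mathsf T}v}-1)a(t)\}\,G(dt).
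$$
For large $n$ this is a positive measure of mass $e^{x^{\mathsf T}(\beta+\delta v)}$. It defines a point of the model with coefficients $\beta+\delta v$, and this point lies in $\Theta_n(b)$ once $b$ is large enough.

Uniformly along the path, $\zeta(t)=x^{\mathsf T}v\,a(t)+o(1)$. Lemma 1 and the bound $M\le C$ give
$$
\gamma(x)\le e^{x^{\mathsf T}\beta}\{(x^{\mathsf T}v)^2/V'+o(1)\}.
$$
Also $E\{e^{X^{\mathsf T}\beta}(X^{\mathsf T}v)^2\}=\{1+o(1)\}p\sigma^2$, and we may take $\bar p=O(p)$.

Stop an admissible protocol after at most $N_0$ assays. Apply Lemma 2 given all the covariates, whose law is free of $\delta$, and then average over them. By (A1), (A3) and $mp\to0$,
$$
I(\delta)\le\{1+o(1)\}\,np\,\sigma^2/V'+O(mnp^2)=np\{\sigma^2/V'+o(1)\},
$$
uniformly in $\delta$, in $N_0$ and in the protocol.

The van Trees inequality (Gill and Levit, 1995) states that, for a smooth prior density vanishing at the ends of its interval, the Bayes mean squared error is at least $1/\{EI(\delta)+I_{\rm prior}\}$. The squared-cosine prior on our interval has $I_{\rm prior}=\pi^2np/b_0^2$. As $N_0\to\infty$ the records increase, so the posterior means converge in $L^2$. The bound therefore holds for the unstopped protocol too.

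The target $u^{\mathsf T}\beta+\sigma^2\delta$ ranges over an interval of length $2b_0\sigma^2/\sqrt{np}$. If $b\ge4b_0^2\sigma^4$, the scaled squared error of an estimator projected onto this interval is at most the truncated loss of the original estimator. Hence, for large $b$,
$$
\liminf_nR_n^*(b)\ge\frac{\sigma^4}{\sigma^2/V'+\pi^2/b_0^2}.
$$
Let $b\to\infty$, then $b_0\to\infty$, $V'\uparrow V_K$ and $K\to\infty$. This proves Theorem 1(a). $\square$

### A.4 Proof of the Upper Bound

All statements below are uniform over $\Theta_n(b)$. By (1), $p\log^2n\to0$ and $p\ge1/n$ for large $n$.

*Constants.* Fix $\varepsilon\le1/2$ and put $g=(\eta_1-\eta_0)/2$. Choose an integer $r\ge1/\varepsilon$ with $\sum_{j\ge r}e^{-2g^2j}\le\varepsilon$, and let $L=\lceil3\log n/(2g^2)\rceil$. By Hoeffding's inequality, a positive passes confirmation with probability at least $1-\varepsilon$. A negative passes with probability at most $n^{-3}$ and uses at most $r+1$ assays on average. Set
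$$
K=\lceil C(r+1)/\varepsilon\rceil,\qquad \kappa=\frac{\varepsilon}{C(r+1)},\qquad B=\lceil KC^2/\varepsilon\rceil .
$$

*The pilot.* For each size $c$, assay $k$ pools of fresh specimens to estimate $\varphi_c$. Then apply the confirmation test to fresh specimens until $k$ have passed. Assay each of these $k$ times at each size, with fresh companions, to estimate its profile $(s_1,\dots,s_C)$. By Wald's identity, the pilot uses $O(1/p+\log n)=o(n)$ assays on average.

Let $\widehat{\mathrm{cost}}(\rho)\in[1/C,K]$ be the cost computed from the estimated $\varphi_c$. Let $\widehat d_{\rho,l}$ be the survival probability computed from the $l$th estimated profile. Choose $\widehat\rho$ to minimize
$$
\widehat\Phi(\rho)=\widehat{\mathrm{cost}}(\rho)\,\frac1k\sum_{l=1}^k\frac1{\max(\widehat d_{\rho,l},\kappa)} .
$$
Write $\widehat c=\widehat{\mathrm{cost}}(\widehat\rho)$, and run $J=\lfloor n/(B\widehat c)\rfloor$ blocks.

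To analyze this choice, let $\Phi(\rho)=\mathrm{cost}(\rho)\int dG/\max(d_\rho,\kappa)$, so that $\min\Phi\le V_K\le V$. With probability $1-o(1)$ all $k$ specimens that pass are positive. Their types are then independent with a common law $\widetilde G$, whose density with respect to $G$ lies between $1-\varepsilon-o(1)$ and its reciprocal. Define $\widetilde\Phi$ with $\widetilde G$ in place of $G$.

Each estimated probability has mean absolute error at most $k^{-1/2}+O(p)$. The functions $\mathrm{cost}$ and $1/\max(d,\kappa)$ are bounded and Lipschitz, both in these probabilities and in $\rho$, which ranges over a fixed simplex. Covering the simplex by a finite net shows that
$$
\limsup_nE\Big(\sup_\rho|\widehat\Phi-\widetilde\Phi|+\sup_\rho|\widehat{\mathrm{cost}}-\mathrm{cost}|\Big)\to0\quad\text{as }k\to\infty,
$$
uniformly in $G$ and $H$. Since $V\ge1/C$, we can fix $k$, depending only on $(\varepsilon,C,\eta_0,\eta_1)$, such that
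$$
\limsup_nE\,\frac{\mathrm{cost}(\widehat\rho)}{\widehat c}\le1+\varepsilon,\qquad
\limsup_nE\Big\{\widehat c\int\frac{dG}{\max(d_{\widehat\rho},\kappa)}\Big\}\le\{(1-\varepsilon)^{-2}+\varepsilon\}V. \tag{A.5}
$$
We now condition on the pilot.

*The weights.* Let $q(t)$ be the probability that a member of type $t$ is captured. At any prevalence, $q(t)\ge(1-\varepsilon)\kappa\ge\kappa/2$. The search in a block involves at most $B+KC^2$ specimens. With probability $1-O(p)$ all but the given one are negative, and its readings then follow the search rule exactly. Hence
$$
q(t)\ge(1-\varepsilon)\{1-O(p)\}\max\{d_{\widehat\rho}(t),\kappa\}. \tag{A.6}
$$

Given the type, the replays are independent trials with success probability $q(t)$, and they are independent of the original block. The number $\nu$ of trials needed for $r$ successes has
$$
E\nu=r/q(t),\qquad E\nu^2\le r(r+1)/q(t)^2 .
$$
Its tail decays geometrically at a rate depending only on $\kappa$ and $r$. We may therefore choose $L'=O(\log n)$ with $E(\nu-L')^+\le n^{-2}$. For a positive specimen this gives
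$$
E(W\mid X,T=t)=1+O(n^{-2}),\qquad E(W^2\mid X,T=t)\le(1+\varepsilon)/q(t). \tag{A.7}
$$
A negative specimen is captured with probability at most $n^{-3}$, whatever happens to the others, and $W\le L'$. Its first two moments are therefore $O(n^{-2})$, which completes the proof of (4).

For two members of a block, the conditional mean of $W_iW_j$ given the types is at most $(2/\kappa)^2$ if both are positive. Otherwise it is $O(n^{-2})$. Thus
$$
E(W_iW_j)=O(p^2),\qquad i\ne j. \tag{A.8}
$$

*The budget.* Suppose first that a block and its fillers are all negative. There is at most one incomplete pool for each round and size, so the search uses at most $B\,\mathrm{cost}(\widehat\rho)+KC$ assays on average. By (A.1), confirmation uses at most $B\{C\,\mathrm{cost}(\widehat\rho)/K+\kappa\}(r+1)$. By the choice of constants, the total is at most $(1+3\varepsilon)B\,\mathrm{cost}(\widehat\rho)$.

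A block involves a positive or a capture with probability $O(p)$, and it never uses more than $O(\log^2n)$ assays, replays included. These events add $o(1)$ to its expected cost. By (A.5), the whole protocol has $E(N)\le\{1+O(\varepsilon)\}n$, with an absolute implied constant. No specimen enters more than $O(\log^2n)$ assays, so (A2) holds for large $n$.

*The estimator.* Let $\beta'$ be the true coefficient vector and $p_i$ the true risk of specimen $i$. Note that $JB$ is of exact order $n$. Put
$$
\mathcal U=(JBp)^{-1/2}\sum_iX_i(W_i-p_i).
$$
By (4), $E\,\mathcal U=o(1)$. The blocks are independent, so (A.6) to (A.8) give, in the positive semidefinite order,
$$
E(\mathcal U\mathcal U^{\mathsf T})\preceq\Big\{\frac{1+\varepsilon}{1-\varepsilon}+o(1)\Big\}\int\frac{dG}{\max(d_{\widehat\rho},\kappa)}\ \Sigma .
$$
The Hessian of (3) does not involve the weights. By the law of large numbers and Taylor's theorem, the increment of (3) from $\beta'$ to $\beta'+\theta/\sqrt{JBp}$ is
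$$
\theta^{\mathsf T}\mathcal U-\tfrac12\theta^{\mathsf T}\Sigma\theta+o_P(1)
$$
for each fixed $\theta$. If a concave random function has such an expansion, with $\mathcal U=O_P(1)$ and $\Sigma$ positive definite, then its maximizer is $\Sigma^{-1}\mathcal U+o_P(1)$ (Hjort and Pollard, 1993). This applies along every sequence of parameters and pilot outcomes, and hence uniformly.

The truncated loss is bounded and Lipschitz, and $n/(JB)=\widehat c\,\{1+o(1)\}$. Averaging over the pilot with (A.5) gives
$$
\limsup_nR_n(b)\le\{1+O(\varepsilon)\}\,V\,u^{\mathsf T}\Sigma^{-1}u .
$$
Finally, run the protocol with $n/\{1+O(\varepsilon)\}$ in place of $n$, so that (A1) holds. It ignores the covariates, so (A3) holds too. Renaming $\varepsilon$ proves Theorem 1(b). $\square$

### A.5 Proof of the Threshold Formula

Put $\Delta_\tau=1/\tau-1/(\tau+1)$ for $\tau<C$ and $\Delta_C=1/C$, so that $\sum_{\tau\ge c}\Delta_\tau=1/c$. Let $g_\tau$ be the probability of reach $\tau$. The slopes $f_\tau$ are nondecreasing in $\tau$, and $Q=\sum_\tau\Delta_\tau\sqrt{f_\tau}$. Write $V_{{\rm ind},K}$ for $V_K$ when $C=1$.

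*Upper bound.* Take an optimal individual rule of depth $K$ and make all its assays at size $c$. This divides its cost by $c$ and leaves its survival probability unchanged for $\tau\ge c$. It therefore has $M\ge c\,\mathbf 1(\tau\ge c)/V_{{\rm ind},K}$.

Summation by parts shows that the shares (5) add up to $1$. Combining these rules with those shares gives an element of $\mathcal M_K$ with $M\ge\sqrt{f_\tau}/(QV_{{\rm ind},K})$. The curves $F$ and $\bar F$ agree at the ends of each maximal linear piece of $\bar F$. On such a piece $f_\tau$ is constant, and $g_\tau$ and $f_\tau\Delta_\tau$ have the same sum. Pieces with zero slope carry no mass. Hence
$$
V_K\le QV_{{\rm ind},K}\sum_{\tau:f_\tau>0}\frac{g_\tau}{\sqrt{f_\tau}}=Q^2V_{{\rm ind},K}.
$$

*Lower bound.* Fix $K'\le K$ and a rule $\rho$ of depth $K$. Let $y_\tau\,\mathrm{cost}(\rho)$ be the expected number of assays of size at most $\tau$ that $\rho$ makes on a negative. Then $y_\tau$ is nondecreasing in $\tau$, and $\sum_\tau\Delta_\tau y_\tau=1$.

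For a positive of reach $\tau$, an assay of size above $\tau$ behaves as it does for a negative. An assay of size at most $\tau$ behaves like an individual test. We can therefore turn $\rho$ into an individual rule of depth $K'$, by simulating the former assays and replacing the latter by individual tests. After an impossible reading, this rule goes on to make $K'$ tests in all. Its cost is at most $y_\tau\,\mathrm{cost}(\rho)$.

It follows that, with probability at least $1-y_\tau\,\mathrm{cost}(\rho)/V_{{\rm ind},K'}$, the positive receives fewer than $K'$ assays of size at most $\tau$ and gives no impossible reading. On this event its likelihood ratio against a negative is at most $\Lambda^{K'}$. By (A.1),
$$
M_\rho(\tau)\le y_\tau/V_{{\rm ind},K'}+\epsilon_K,\qquad \epsilon_K=\Lambda^{K'}C/K .
$$

Let $\psi_\tau$ be the reciprocal of the right side, which is nonincreasing in $\tau$. We have
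$$
\sum_{\tau\ge c}g_\tau=F(1/c)\le\bar F(1/c)=\sum_{\tau\ge c}f_\tau\Delta_\tau ,
$$
with equality at $c=1$. Summation by parts and the Cauchy–Schwarz inequality now give
$$
\int\frac{dG}{M_\rho}\ge\sum_\tau g_\tau\psi_\tau\ge\sum_\tau f_\tau\Delta_\tau\psi_\tau\ge\frac{Q^2}{\sum_\tau\Delta_\tau/\psi_\tau}=\frac{Q^2}{1/V_{{\rm ind},K'}+\epsilon_K}.
$$
Let $K\to\infty$ and then $K'\to\infty$. This proves Theorem 2. $\square$

### A.6 Proof of the Result without False Positives

Consider the rule that assays at size $c$, discards after a negative reading, and otherwise continues to $K$ assays. For $K\ge2$ it has $M=cs_c$. By convexity of $\mathcal M_K$, $V_K$ is at most the right side of (6).

Conversely, a negative always reads negative, so a deterministic rule gives it a fixed sequence of sizes $c_1,\dots,c_j$. If $j<K$, a positive can survive only if one of these assays reads positive. Then $d\le\sum_ls_{c_l}$, and $M$ is at most the average of the $c_ls_{c_l}$ with weights proportional to $1/c_l$. If $j=K\ge C/\eta_1$, then $M\le C/K\le s_1$. For large $K$, every $M\in\mathcal M_K$ is therefore dominated by some $\sum_c\xi_ccs_c$. This proves (6), where the minimum is attained by Fatou's lemma. Taking $C=1$ gives $V_{\rm ind}=1/\mathrm{Se}$.

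By Jensen's inequality, the integral in (6) is at least $1/\{\mathrm{Se}\sum_c\xi_ccF(1/c)\}$, with equality for identical positives. This gives the lower bound.

For the upper bound, a nonincreasing profile is an average of threshold profiles, with weights $\{s_\tau(t)-s_{\tau+1}(t)\}/\mathrm{Se}$, where $s_{C+1}=0$. Replacing each type by this mixture preserves $F$. By convexity of $1/x$, it cannot decrease the integral in (6). Theorem 2, applied to the resulting threshold assay, completes the proof of Theorem 3. $\square$

### A.7 Proof of the Dorfman Bound

Given the covariates, the pools are independent. It suffices to show that each has information $O(p^2)$, uniformly in $\delta\in[0,1]$. The van Trees inequality then gives the stated risk.

If $\mathrm{Sp}<1$, keep $F$ fixed. Each outcome of a pool and its retests has probability bounded away from zero, because it can arise when all members are negative. Its derivative in $\delta$ is $O(p)$. The information is therefore $O(p^2)$.

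If $\mathrm{Sp}=1$, replace $F(x)$ by $e^{-\delta}F(x)$ for $x<1$, which is again a valid curve. Let $y\in\{0,1\}^c$ be a vector of statuses with $|y|\ge1$ positives. The probability $P_\delta(y)$ of these statuses together with a positive pool has logarithmic derivative
$$
|y|-\sum_ip_i-\mathbf 1(|y|<c).
$$
This is $O(p)$ when $|y|=1$, since $c\ge2$. It is bounded when $|y|\ge2$, and these vectors have total probability $O(p^2)$. Thus $\sum_yP_\delta'(y)^2/P_\delta(y)=O(p^2)$.

The law of the retests given $y$ is free of $\delta$. By the Cauchy–Schwarz inequality, the sum above therefore bounds the contribution of all outcomes with a positive pool. The negative outcome has probability $1-O(p)$ and derivative $-\sum_yP'_\delta(y)=O(p^2)$, so it contributes $O(p^4)$. This proves Proposition 1. $\square$
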